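\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathsf s}
\newcommand{\D}{\mathsf D}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}
\title[Zero-sum subsequences of bounded length]{Zero-sum subsequences of bounded length: Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, let $\s_{\leq k}(G)$ be the least length forcing a sequence over $G$ to have a nonempty zero-sum subsequence with at most $k$ terms. In rank two, $\s_{\leq k}(C_n^2)=4n-2-k$ for $n\leq k<2n$. We treat the same range of $k$ in rank three. For every odd prime $p$, we prove that $\s_{\leq k}(C_p^3)=6p-4-k$ whenever $\frac{3p-1}{2}\leq k\leq 2p-1$. This contains the Kemnitz--Reiher Theorem for $p$ as an endpoint and establishes a conjecture of Zhao for $C_p^3$. For general moduli, we show that $\liminf_{n\to\infty}\s_{\leq \kappa n}(C_n^3)/n=\max\{12-5\kappa,\,6-\kappa\}$ for every $\kappa\in[1,2)$, and that the limit exists when $\kappa>3/2$.
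\end{abstract}

\maketitle

\section{Introduction}

Write $C_n$ for the cyclic group with $n$ elements and $C_n^r$ for the direct sum of $r$ copies of it. Let $G$ be a finite abelian group with exponent $\exp(G)$. A sequence
$$S=g_1\bdot\ldots\bdot g_\ell$$
over $G$ is an unordered list of elements of $G$, possibly with repetitions, and it is \emph{zero-sum} when $g_1+\ldots+g_\ell=0$. Our notation is collected in Section \ref{sec2}.

Two classical invariants measure how long $S$ must be before a nonempty zero-sum subsequence becomes unavoidable. The Davenport Constant $\D(G)$ puts no restriction on the subsequence, while $\eta(G)$ asks for one with at most $\exp(G)$ terms. Delorme, Ordaz and Quiroz \cite{DOQ} interpolated between them with $\s_{\leq k}(G)$, the least $\ell$ for which any $\ell$ terms from $G$ contain a nonempty zero-sum subsequence of length at most $k$. For groups of rank two, this invariant is a linear function of $k$.

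\begin{theorem}[\cite{WZ}, Theorem 2]\label{rank2}
If $k\in[n,2n-1]$, then
$$\s_{\leq k}(C_n^2)=2\D(C_n^2)-k=4n-2-k.$$
\end{theorem}

The extremal sequences in rank two are known as well, the last case having been settled by Ebert and Grynkiewicz \cite{EG} by lifting to $C_p^3$. In rank three, even the direct problem is open. Let $p$ be an odd prime, so that $\D(C_p^3)=3p-2$ \cite{Olson}. In their work on the Davenport Constant, Bhowmik and Schlage-Puchta \cite{BSP} proved that $\s_{\leq (3p-1)/2}(C_p^3)\leq 6p-3$. Zhang \cite{Zhang} showed that $\s_{\leq 2p-2}(C_p^3)=4p-2$ and that $\s_{\leq 2p-1}(C_p^3)$ is $4p-3$ or $4p-2$, and likewise for odd prime powers. To our knowledge, $k=2p-2$ is the only $k\in [p,2p-1]$ for which the value was known for all $p$. The values for $p=3$ and $p=5$ are listed by Zhao \cite{Zhao}, who also proved the lower bound $\s_{\leq k}(C_n^3)\geq 6n-4-k$ for $k\in[n,2n-1]$ and proposed the following extension of Theorem \ref{rank2}.

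\begin{conjecture}[\cite{Zhao}]\label{conj}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, $r\geq 2$ and $\D(G)=1+\sum_{i=1}^r(n_i-1)$. Let $k_G$ be the least integer such that $\s_{\leq k}(G)\leq 2\D(G)-k$ for all $k\in[k_G,\D(G)]$. Then $k_G=\frac{\D(G)+1}{2}$.
\end{conjecture}

Our aim is to find the rank three counterpart of Theorem \ref{rank2}. For prime exponent, we obtain the exact value on the upper half of the range.

\begin{theorem}\label{main1}
Let $p$ be an odd prime and let $k\in[\frac{3p-1}{2},2p-1]$. Then
$$\s_{\leq k}(C_p^3)=6p-4-k.$$
Moreover, Conjecture \ref{conj} holds for $G=C_p^3$.
\end{theorem}

The case $k=2p-1$, applied to sequences lying in $C_p^2\times\{1\}$, is Reiher's theorem \cite{Reiher} that any $4p-3$ terms from $C_p^2$ contain $p$ with sum zero. The case $k=\frac{3p-1}{2}$ replaces the bound $6p-3$ of \cite{BSP} by the true value $\frac{9p-7}{2}$. It also shows that any $\frac{9p-5}{2}$ terms contain two disjoint nonempty zero-sum subsequences, which is the upper bound in the prime case of a recent theorem of Yiu \cite{Yiu}.

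On the lower half of the range, a second linear function takes over. Our next result determines the asymptotic behavior on the whole range.

\begin{theorem}\label{main2}
Let $\kappa$ be a real number with $1\leq\kappa<2$. Then
$$\liminf_{n\to\infty}\frac{\s_{\leq\kappa n}(C_n^3)}{n}=\max\{12-5\kappa,\;6-\kappa\}.$$
More precisely, the following hold.
\begin{itemize}
\item[1.] If $\kappa>3/2$, then $\s_{\leq\kappa n}(C_n^3)=(6-\kappa+o(1))n$ as $n\to\infty$ through all integers.
\item[2.] If $\kappa\leq 3/2$ and $\varepsilon>0$, then there is an $N$ such that $\s_{\leq\kappa n}(C_n^3)$ differs from $(12-5\kappa)n$ by at most $\varepsilon n$ for every multiple $n$ of $N$.
\end{itemize}
\end{theorem}

Some condition on $n$ is needed in Item 2, at least for $\kappa=1$. There the statement is already known, as it follows from \cite{Harborth} and \cite{AD}, whereas $\eta(C_n^3)\geq 8n-7$ for odd $n$ by the construction in \cite{Elsholtz}. We do not classify the extremal sequences, and we do not determine $\s_{\leq k}(C_n^3)$ for $k\geq 2n$.

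Theorem \ref{main1} is proved by counting zero-sum subsequences modulo $p$, as in \cite{WZ} \cite{EG} \cite{Zhang}. Applying these congruences to a long zero-sum subsequence is an idea found in \cite{BSP} \cite{Zhao}. The endpoint $k=2p-1$ needs a further identity in the group algebra, which takes the place of Reiher's double count. For Theorem \ref{main2}, we use the chromatic number of Kneser hypergraphs to reduce to a problem about finitely many weighted vectors in $\Z^3$, and we solve that problem with Howe's theorem on empty lattice polytopes. The use of lattice polytopes for asymptotic zero-sum problems is due to Zakharov \cite{Zakharov}, whose reduction, for large primes, is different from ours. Passing from a modulus to its multiples by means of the Alon--Dubiner bound follows Girard \cite{Girard}.

\section{Preliminaries}\label{sec2}

When used for indices or lengths, $[x,y]$ is the set of integers between $x$ and $y$. The length of a sequence $S$ is $|S|$, the sum of its terms is $\sigma(S)$, and $g^{[m]}$ stands for $m$ copies of $g$. A nonempty zero-sum sequence is \emph{minimal} if it does not split into two nonempty zero-sum sequences, and then it has at most $\D(G)$ terms. For real $k$, we read $\s_{\leq k}$ as $\s_{\leq\lfloor k\rfloor}$.

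\begin{definition}
For a sequence $S=g_1\bdot\ldots\bdot g_\ell$ over $C_p^3$, let $\mathcal Z(S)$ be the family of all $I\subseteq[1,\ell]$ with $\sum_{i\in I}g_i=0$, the empty set included, and let
$$F_S(z)=\sum_{I\in\mathcal Z(S)}(-z)^{|I|}\in\F_p[z].$$
\end{definition}

\begin{lemma}[\cite{Olson}]\label{olson}
Let $S$ be a sequence over $C_p^3$ with $|S|\geq 3p-2$. Let $f(I)$ be a polynomial of degree at most $|S|-(3p-2)$ in the indicator vector of $I$, with coefficients in a commutative $\F_p$-algebra. Then $\sum_{I\in\mathcal Z(S)}(-1)^{|I|}f(I)=0$. In particular, $(1-z)^{|S|-3p+3}$ divides $F_S$.
\end{lemma}

The case $f=1$ is Olson's congruence. Applying it after deleting the terms indexed by a set $J$ gives the case $f=\prod_{i\in J}(1-x_i)$, and the general case follows by linearity. The last assertion comes from taking $f(I)=\binom{|I|}{j}$.

\begin{theorem}[\cite{AD}]\label{AD}
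There is an integer $c_0$ such that, for every $n$, any $c_0n$ terms from $C_n^3$ contain a zero-sum subsequence of length $n$.
\end{theorem}

Extracting disjoint blocks of $m$ terms with sum in $mC_{nm}^3\cong C_n^3$ gives the standard consequence
\begin{equation}\label{scale}
\s_{\leq km}(C_{nm}^3)\leq m\big(\s_{\leq k}(C_n^3)+c_0\big).
\end{equation}

\begin{theorem}[\cite{AFL}]\label{AFL}
If the $\ell$-element subsets of a set with at least $\ell h+(q-1)(h-1)$ elements are colored with $q$ colors, then some $h$ pairwise disjoint ones have the same color.
\end{theorem}

A lattice polytope is \emph{empty} if its vertices are its only lattice points. The vertices of an empty polytope in $\Z^2$ are always among those of a lattice parallelogram of area one.

\begin{theorem}[Howe, see \cite{Scarf}]\label{howe}
Every empty lattice polytope in $\Z^3$ lies between two adjacent parallel lattice planes.
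\end{theorem}

\section{Proof of the first main result}

We begin with the lower bounds for both theorems. The first sequence below is from \cite{Zhao}. The second extends a construction of Freeze and Schmid \cite{FS}.

\begin{lemma}\label{lower}
If $k\in[n,2n-1]$, then $\s_{\leq k}(C_n^3)\geq\max\{6n-4-k,\;12n-6-5k\}$.
\end{lemma}

\begin{proof}
Let $(e_1,e_2,e_3)$ be the standard basis. We regard the terms below as vectors in $\{0,1\}^3$, so that a zero-sum subsequence has its sum in $n\Z^3$.

Let $k=2n-1-t$, and let $T$ be a nonempty zero-sum subsequence of
$$e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_3)^{[n-1]}\bdot(e_2+e_3)^{[n-1]}\bdot(e_1+e_2)^{[t]}.$$
The terms with first coordinate zero contain no nonempty zero-sum subsequence, and the same holds for the second coordinate. So the first two coordinates of the sum of $T$ are both at least $n$, giving $|T|+t\geq 2n$ and $|T|>k$. The displayed sequence has length $6n-5-k$.

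The second bound exceeds the first only if $k<\frac{3n-1}{2}$. In that case let $k=n+j$, and let $T$ be a nonempty zero-sum subsequence of
$${\prod}^\bullet_{i\in[1,3]}e_i^{[n-1]}\bdot{\prod}^\bullet_{1\leq i<l\leq 3}(e_i+e_l)^{[n-1-j]}\bdot(e_1+e_2+e_3)^{[n-1-2j]},$$
which has length $12n-7-5k$. The sum of $T$ in $\Z^3$ has at least two nonzero coordinates. If it has exactly two, then $2n\leq|T|+n-1-j$. If it has three, then $3n\leq 2|T|+n-1-2j$. Either way, $|T|>k$.
\end{proof}

\begin{lemma}\label{classes}
Let $F=\sum_{j=0}^{p-1}z^jF_j(z^p)\in\F_p[z]$ be divisible by $(1-z)^m$.
\begin{itemize}
\item[(a)] If at most $m$ of the $F_j$ are nonzero, then $F_0(1)=0$.
\item[(b)] If $m>p$ and at most $m-p$ of the $F_j$ have more than one term, then $(1-y)^2$ divides $F_0(y)$. In particular, for odd $p$, the polynomial $F_0$ is not of the form $1+cy^2$.
\end{itemize}
\end{lemma}

\begin{proof}
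Applying $(z\frac{d}{dz})^i$ and setting $z=1$ gives $\sum_j j^iF_j(1)=0$ for $i\in[0,m-1]$. By the Vandermonde determinant, all the $F_j(1)$ vanish if $m\geq p$, or if at most $m$ of them are nonzero. This proves (a). In (b), it shows that every nonzero $F_j$ has more than one term, so we may apply (a) to $F/(1-z^p)$, which is divisible by $(1-z)^{m-p}$.
\end{proof}

For a sequence of length $4p-3$, Lemma \ref{olson} only yields the factor $(1-z)^p$. The next lemma doubles the exponent.

\begin{lemma}\label{double}
Let $S$ be a sequence of length $4p-3$ over $G=C_p^3$ whose nonempty zero-sum subsequences all have length at least $2p$. Then $(1-z)^{2p}$ divides $F_S$.
\end{lemma}

\begin{proof}
Let $S=g_1\bdot\ldots\bdot g_{4p-3}$, and let $R=\F_p[G]$ be the group algebra, with basis $X^g$ for $g\in G$. In the polynomial ring $R[\zeta]$, let
$$a_i=1+\zeta(X^{g_i}-1)=X^{g_i}\big(1+(1-\zeta)(X^{-g_i}-1)\big).$$
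Since $X^{g_i}-1$ is nilpotent, $a_i$ is a unit. For each index $i$, let
$$B_i=\sum_{I\in\mathcal Z(S),\; i\in I}(-1)^{|I|}\prod_{l\notin I}a_l.$$
By hypothesis, $\deg B_i\leq 2p-3$. The coefficient of $\zeta^j$ in $\prod_{l\notin I}a_l$ is a polynomial of degree at most $j$ in the indicator vector of $I$, and the condition $i\in I$ raises the degree by one. Thus Lemma \ref{olson} shows that $\zeta^{p-1}$ divides $B_i$. Now $\prod_{l\notin I}X^{g_l}=X^{\sigma(S)}$ for every $I\in\mathcal Z(S)$, so the second expression for $a_l$ shows in the same way that $(1-\zeta)^{p-1}$ divides $B_i$. Hence $B_i=0$.

Let $A=\prod_l a_l$ and $\Psi=\sum_{I\in\mathcal Z(S)}(-1)^{|I|}\prod_{l\in I}a_l^{-1}$. Each homomorphism $\chi:G\to\F_p$ defines an $\F_p[\zeta]$-linear derivation $\partial_\chi$ of $R[\zeta]$ with $\partial_\chi X^g=\chi(g)X^g$, and
$$\partial_\chi\Psi=-A^{-1}\sum_i a_i^{-1}(\partial_\chi a_i)B_i=0.$$
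As this holds for all $\chi$, no $X^g$ with $g\neq 0$ occurs in $\Psi$. So $\Psi$ is unchanged when every $X^g$ is replaced by $1$, and thus $\Psi=\sum_{I\in\mathcal Z(S)}(-1)^{|I|}=0$. The equation $A\Psi=0$ expresses $A$ through the products $\prod_{l\notin I}a_l$ with $I\neq\emptyset$, whence $\deg A\leq 2p-3$. Therefore
$$\prod_l(1-zX^{g_l})=(1-z)^{4p-3}A\Big(\frac{z}{z-1}\Big)$$
is divisible by $(1-z)^{2p}$. The coefficient of $X^0$ on the left is $F_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In view of Lemma \ref{lower}, and since $12p-6-5k>6p-4-k$ for $k<\frac{3p-1}{2}$, both assertions follow once we show that $\s_{\leq k}(C_p^3)\leq 6p-4-k$ for all $k\in[\frac{3p-1}{2},3p-2]$. Suppose instead that a sequence $S$ of length $6p-4-k$ has no nonempty zero-sum subsequence of length at most $k$.

If $k\geq 2p$, then $|S|<2(k+1)$, so all nonempty zero-sum subsequences of $S$ are minimal. The exponents of $F_S$ then lie in $\{0\}\cup[k+1,3p-2]$, while $(1-z)^{3p-1-k}$ divides $F_S$. This contradicts Lemma \ref{classes}(a). So we can write
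$$k=2p-1-t\quad\mbox{and}\quad|S|=4p-3+t,\quad\mbox{where } 0\leq 2t\leq p-1.$$

\textbf{Claim A:} If $U$ is a zero-sum subsequence of $S$ with $|U|>3p-2$, then $|U|\in[4p-t,4p-2]$.

\begin{proof}[Proof of Claim A]
Write $|U|=4p+x$. As $U$ is not minimal, we have $-2t\leq x\leq t-3$. Let $T$ be obtained by deleting one term of $U$. Every nonempty zero-sum subsequence of $T$ has a nonempty zero-sum complement in $U$, so the nonzero exponents of $F=F_T$ lie in
$$L=[2p-t,\,2p+x+t]\subseteq[p+1,3p-1].$$
Note that $|L|=x+2t+1\leq p+x$, and that $(1-z)^{p+x+2}$ divides $F$ by Lemma \ref{olson}.

If $x<-t$, then $2p\notin L$, so $F_0=1$, contrary to Lemma \ref{classes}(a). If $x\geq-1$, then $F_0=1+cy^2$ for some $c$. At most $\max\{x,0\}$ residues modulo $p$ occur twice in $L$, so at most $\max\{x,0\}+1\leq x+2$ of the $F_j$ have more than one term. This contradicts Lemma \ref{classes}(b).
\end{proof}

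By Claim A, the exponents of $F=F_S$ lie in
$$\{0\}\cup[2p-t,3p-2]\cup[4p-t,4p-2].$$
Thus $F_0=1+cy^2$ for some $c$, and the only residues occurring more than once are $0$ and those in $[-t,-2]$. If $t\geq 1$, there are $t$ such residues, and Lemma \ref{classes}(b) with $m=p+t$ gives a contradiction. If $t=0$, there is one such residue, and Lemma \ref{double} allows us to take $m=2p$ instead.
\end{proof}

\section{Proof of the second main result}

We first solve a continuous version of the problem. Given finitely many vectors $v_i\in\Z^3$ with real weights $m_i\geq 0$, a \emph{solution} is a nonzero real vector $(t_i)$ with
$$0\leq t_i\leq m_i\quad\mbox{and}\quad\sum_i t_iv_i\in\Z^3,$$
and its \emph{length} is $\sum_i t_i$. Theorem \ref{howe} will reduce the search for short solutions to the following planar situation.

Give the points $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ weights $a,b,c,d$ between $0$ and $1$, in this order. Let $K$ be the set of those convex combinations of the four points in which no coefficient exceeds the corresponding weight. Write $\bar a=1-a$, and so on, and let
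$$E=\bar a+\bar b+\bar c+\bar d\quad\mbox{and}\quad\theta=1-c-d.$$
For a point $(x,y)$ of the plane, we also use the coordinate $s=x-y$. Given $Z\subseteq\R^2$, we call the top side of the square \emph{accessible} if $\theta\leq 0$, or if $Z$ has a point with $y=\theta$ and $s\leq c$. The symmetries of the square permute the weights and act on $Z$ by signed permutations of the coordinates, so each statement below has several mirror images.

\begin{lemma}\label{tools}
Suppose $E<2$, and let $Z\subseteq\R^2$ be a convex set with $0\in Z$ and $(K+Z)\cap\Z^2=\emptyset$.
\begin{itemize}
\item[(a)] If the top side is accessible and $(x,y)\in Z$ with $x\geq y\geq\max\{\theta,0\}$, then $\bar d>x+\min\{b,y\}$.
\item[(b)] If $(x,0)\in Z$ with $x\geq 0$, then $\bar b>x$ or $\bar a+\bar b>1$.
\item[(c)] If $\theta>0$ and $z^-,z^+\in Z$ have $y^-=\theta\leq y^+\leq 1$, then
$$s^+-s^-+\min\{b,y^+\}<1.$$
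\item[(d)] If $\theta>0$ and $z^-,z^+\in Z$ have $s^-=\bar b$ and $\bar b+c\leq s^+\leq 1$, then
$$y^+-y^-+\min\Big\{s^+,\,1-\theta,\,\frac{d+s^+}{2}\Big\}<1.$$
\end{itemize}
\end{lemma}

\begin{proof}
Since $E<2$, any three of the weights have sum greater than $1$, and $a+b>1$ if $\theta>0$. The set $J=\{\xi:(\xi,1)\in K+Z\}$ is an interval containing no integer. If $(x,y)\in Z$ and $\max\{\theta,0\}\leq y\leq\min\{1,a+b\}$, then putting mass $y$ on the bottom side and mass $1-y$ on the top side shows that
\begin{equation}\label{right}
x+\min\{b,y\}+\min\{d,1-y\}\in J.
\end{equation}
Also, $d\in J$ if $\theta\leq 0$, while $x+d\in J$ if $\theta>0$ and $(x,\theta)\in Z$, since $a>\theta$.

(a): Accessibility gives a point of $J$ that is at most $1$, so all points of $J$ are less than $1$. If $y\leq\bar d$, the claim follows from \eqref{right}. If $y>\bar d$, then applying \eqref{right} to $(\bar d/y)(x,y)$ gives a point of $J$ that is at least $1$, which is impossible.

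(b): If $a+b\geq 1$, apply (a) after reflecting in the horizontal axis of the square.

(c): We have $s^-+\theta+d\in J$. Since $\min\{d,1-y^+\}\geq d+\theta-y^+$, the point \eqref{right} for $z^+$ is at least $s^++\min\{b,y^+\}+\theta+d$. Two points of $J$ differ by less than $1$.

(d): We argue in the same way on the line $s=1$. As $(b,0)\in K$, the set $K+Z$ meets this line at height $y^-$. If $d\geq s^+$, take the point of $K$ with coefficients $(0,1-s^+,0,s^+)$. Otherwise, let $t=\min\{c,(s^+-d)/2\}$ and take the coefficients $(s^+-d-2t,\,1-s^++t,\,t,\,d)$, which are allowed because $a+c+d>1$ and $s^+\geq\bar b+c$. Adding $z^+$ gives a point of the line at height $y^++s^+$ or $y^++d+t$, respectively.
\end{proof}

\begin{lemma}\label{planar}
Let $(u_1,u_2)$ be a basis of $\Z^2$, let $0\leq\rho'\leq\rho\leq\frac12$, and let
$$Z=\{\alpha u_1+\beta u_2:\;0\leq\alpha,\beta\leq\rho,\ \alpha+\beta\leq\rho+\rho'\}.$$
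If $E<3\rho+\rho'$, then $K+Z$ contains a point of $\Z^2$.
\end{lemma}

\begin{proof}
Suppose not. Let $\omega=\rho+\rho'$, so that $\omega\leq 2\rho\leq 1$ and
\begin{equation}\label{E}
E<2\rho+\omega\leq\min\{4\rho,\,1+\omega\}\leq 1+2\rho.
\end{equation}
In this proof, (a)--(d) refer to Lemma \ref{tools}. Since $E=1+\theta+\bar a+\bar b$, we have
\begin{equation}\label{light}
\theta+\bar a+\bar b<2\rho+\omega-1\leq\omega.
\end{equation}

Write $u_i=(x_i,y_i)$. From $x_1y_2-x_2y_1=\pm1$ we get $x_1y_1x_2y_2\geq 0$, so after a reflection each $u_i$ lies in the closed first or third quadrant. Next, a basis in the closed first quadrant, other than the standard one, lies weakly on one side of the diagonal. Indeed, if $x_1>y_1\geq0$ and $y_2>x_2\geq0$, then the determinant is at least $1+x_2+y_1$. Up to symmetry, this leaves the three cases below, where $Q=\{(x,y):0\leq y\leq x\}$. Let $\nu(x,y)=x+y$.

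\medskip

\noindent\textbf{Case 1:} Suppose $u_1=(1,0)$ and $u_2=(0,1)$.

By (b) and its mirror image, we have $\bar a+\bar b>\rho$, \ $\bar a+\bar c>\rho$ and $\bar a+\bar b+\bar c>2\rho$. So \eqref{E} gives $\bar c+\bar d<1+\rho$, \ $\bar b+\bar d<1+\rho$ and $\bar d<\omega$. Together with $b+c>\bar d$, these yield $\min\{\rho,b\}+\min\{\rho,c\}\geq\bar d$. Hence $Z$ has a point $(x,y)$ with $x+y=\bar d$, \ $x\leq c$ and $y\leq b$. Adding it to the point of $K$ with coefficients $(0,y,x,d)$ gives $(1,1)$, a contradiction.

\medskip

\noindent\textbf{Case 2:} Suppose $u_1=f$ and $u_2=-g$ with $f,g\in Q$.

By central symmetry, we may assume $a+b\geq 1$. The mirror image of (a), applied to $-\rho g$, gives
\begin{equation}\label{abar}
\bar a>\rho\,x(g)+\min\{c,\rho\,y(g)\}\geq\rho.
\end{equation}

First suppose $\theta\leq 0$. Then also $\bar d>\rho\,x(f)+\min\{b,\rho\,y(f)\}$. If this minimum equals $b$, or the one in \eqref{abar} equals $c$, then $E>1+2\rho$. Thus $\bar a+\bar d>\rho(\nu(f)+\nu(g))$, and \eqref{E} forces $\{f,g\}=\{(1,0),(1,1)\}$. Now (b) or its mirror image gives $\bar b>\rho$ or $\bar c>\rho$, so $E>4\rho$, a contradiction.

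Now suppose $\theta>0$. By \eqref{light} and \eqref{abar}, we have $\bar a<2\rho$, so $x(g)=1$, and
$$\theta+\bar b<\rho+\omega-1\leq\min\{\rho',\,3\rho-1\}.$$
In particular, $b\geq\rho$. There are three possibilities.

If $g=(1,0)$ and $f=(1,1)$, then $\theta f\in Z$ makes the top side accessible, and (a) gives $\bar d>2\rho$. Since $(0,\rho')\in Z$, the mirror image of (b) gives $\bar c>\rho'$ or $\bar a+\bar c>1$. Either way, \eqref{E} fails.

If $g=(1,0)$ and $f=(m,1)$ with $m\geq 2$, then (c) with $z^-=\theta f-\rho g$ and $z^+=\rho f$ gives $3\rho-\theta<1$, a contradiction.

If $g=(1,1)$, then $f=(m+1,m)$, and $m\geq 1$ by (b). Here \eqref{abar} and $\bar a<2\rho$ give $\bar a>\rho+c$. So $\theta+\bar b+c<\rho'$ by \eqref{light}, and $d=1-\theta-c\geq\rho$. Then (d) with $z^-=\bar bf-\rho g$ and $z^+=\rho f$ gives $3\rho-\bar b<1$, again a contradiction.

\medskip

\noindent\textbf{Case 3:} Suppose $\{u_1,u_2\}=\{f,g\}\subseteq Q$, where $\nu(f)\geq\nu(g)$.

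Let $z=\rho f+\rho'g\in Z$. By (b) and \eqref{light},
\begin{equation}\label{horizontal}
\mbox{if $\theta>0$ and $g=(1,0)$, then $\bar b>\rho$ and $\theta<\rho'$.}
\end{equation}
If $g\neq(1,0)$, then $y(z)\geq\omega$. Thus $y(z)\geq\theta$ in all cases.

Suppose the top side is accessible. Then $\bar d>x(z)+\min\{b,y(z)\}$ by (a). Since $x(z)\geq\omega$ and $E<1+\omega$, the minimum is $y(z)$, so $\bar d>\rho\nu(f)+\rho'\nu(g)$. By \eqref{E}, we must have $f=(1,1)$ and $g=(1,0)$. But then $\bar d>\rho+\omega$, while $\bar a+\bar b>\rho$ by (b), contrary to \eqref{E}.

So $\theta>0$, and every point of $Z$ with $y=\theta$ has $s>c$. By \eqref{horizontal}, this excludes $\{f,g\}=\{(1,0),(1,1)\}$. In the coordinates $(s,y)$, the vectors $f$ and $g$ therefore form a nonstandard basis in the first quadrant. Hence either both satisfy $s\geq y$, or both satisfy $s\leq y$.

\medskip

\textbf{Claim B:} Suppose $f$ and $g$ satisfy $s\geq y\geq 0$, and let $0\leq h\leq\omega$.
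\begin{itemize}
\item[(i)] If one of them has $y=0$, and $h\leq\rho$, then there are $z^\pm\in Z$ with $y^-=h$, \ $y^+=\rho$ and $s^+-s^-\geq\omega-h$.
\item[(ii)] If neither has $y=0$, then there are $z^\pm\in Z$ with $y^-=h$, \ $\omega\leq y^+\leq 1$ and $s^+-s^-\geq 2\rho-h$.
\end{itemize}
The same holds with $s$ and $y$ interchanged.

\begin{proof}[Proof of Claim B]
We use the coordinates $(s,y)$. In (i), the vectors are $(1,0)$ and $(m,1)$ with $m\geq 1$, and we take $z^-=h(m,1)$ and $z^+=\rho(m,1)+\rho'(1,0)$. In (ii), if one of the vectors has $y\geq 2$, take its multiples with $y^-=h$ and $y^+=2\rho$. Otherwise, the vectors are $(m,1)$ and $(m+1,1)$ with $m\geq 1$, and we take $z^-=(mh+\max\{h-\rho,0\},\,h)$ and $z^+=(m\omega+\rho,\,\omega)$.
\end{proof}

If $f$ and $g$ satisfy $s\geq y$, use Claim B with $h=\theta$ and apply (c). In (i), we have $\theta\leq\rho$ and $\min\{b,\rho\}\geq 2\rho-\bar b$ by \eqref{horizontal}. In (ii), we have $\min\{b,y^+\}\geq\omega-\bar b$. Both give $2\rho+\omega-\theta-\bar b<1$, contrary to \eqref{light}.

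If $f$ and $g$ satisfy $s\leq y$, use the interchanged form of Claim B with $h=\bar b$ and apply (d). In (i), the vectors are $(s,y)=(0,1)$ and $(1,m)$ with $m\geq1$, so $Z$ has a point with $y=\theta$ and $s\leq\max\{\theta-\rho,0\}$. Thus $c<\theta-\rho$. It follows that $\bar b+c<\rho'\leq\rho$ and $d>1-2\theta+\rho$, so (d) applies, and its minimum is at least $2\rho-\theta$. In (ii), the set $Z$ has a point with $s\leq y=\theta$, so $c<\theta$. It follows that $\bar b+c<\omega$ and $d>1-2\theta$, so (d) applies, and its minimum is at least $\omega-\theta$. Once more, both give $2\rho+\omega-\theta-\bar b<1$, contrary to \eqref{light}.
\end{proof}

\begin{lemma}\label{continuous}
Let $1\leq\kappa\leq\frac32$. Any finite family of vectors in $\Z^3$ with total weight greater than $12-5\kappa$ has a solution of length at most $\kappa$.
\end{lemma}

\begin{proof}
We may merge equal vectors and discard those of weight zero. Take a counterexample $X$ for which $P=\operatorname{conv}(X\cup\{0\})$ has the fewest lattice points. All weights are less than $1$, and $0\notin\operatorname{conv}X$, as otherwise there is a solution of length at most $1$. So $0$ is a vertex of $P$.

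Suppose a lattice point $v\in P$ is not a vertex. Write $v=\sum_i\lambda_iv_i$, where the $v_i$ are nonzero vertices, $\lambda_i>0$ and $\sum_i\lambda_i\leq 1$. Raise the weight of $v$ by $\mu$ and lower that of each $v_i$ by $\mu\lambda_i$, with $\mu$ as large as possible. The total weight does not decrease, and any solution for the new family gives a solution for the old one of no greater length. The new polytope lies in $P$ and misses a vertex of $P$, contrary to minimality. Hence $P$ is empty.

By Theorem \ref{howe}, we can choose coordinates in which $X$ consists of some of the vectors $(u_1,0)$, $(u_2,0)$, $(u_1+u_2,0)$, where $(u_1,u_2)$ is a basis of $\Z^2$, together with part of $\{0,1\}^2\times\{1\}$. Let $m_1,m_2,m_3$ be the weights of the first three vectors and let $w=m_1+m_2+m_3$. Define $K$ and $E$ from the weights of the other four, and let $\delta=\kappa-1$. The hypothesis reads
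$$E<w+5\delta-3.$$
Let $Z_0$ be the set of all $t_1u_1+t_2u_2+t_3(u_1+u_2)$ with $0\leq t_i\leq m_i$ and $t_1+t_2+t_3\leq\delta$. A lattice point in $K+Z_0$ gives a solution of length at most $\kappa$, so there is none.

Suppose $w\geq 2$. Then $m_1,m_2\geq 1-m_3$, so $(1-m_3,1-m_3,m_3)$ is a solution of length $2-m_3$. Thus $m_3<1-\delta$ and $m_1,m_2>\delta$. Let $\rho=\delta$ and $\rho'=\min\{\delta,m_3\}$. The set $Z$ of Lemma \ref{planar} lies in $Z_0$, as one sees by taking $t_3=\max\{\alpha+\beta-\delta,0\}$. Moreover, $E<m_3+5\delta-1\leq 3\rho+\rho'$, contrary to that lemma.

Suppose $\frac32\leq w<2$. Two of the three vectors have weight at least $\frac{w-1}{2}\geq\frac{\delta}{2}$, and they form a basis of $\Z^2$. Apply Lemma \ref{planar} to this basis with $\rho=\min\{\delta,\frac{w-1}{2}\}$ and $\rho'=\delta-\rho$. Again $Z\subseteq Z_0$, and $3\rho+\rho'=\min\{3\delta,\,w-1+\delta\}\geq w+5\delta-3>E$, a contradiction.

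Finally, suppose $w<\frac32$. Let $\mu=\min\{\delta,w/3\}$, so that $E<2\mu\leq 1$. The set $Z_0$ contains $\mu(x,y)$ for some nonzero integer vector $(x,y)$, and by symmetry we may assume $x\geq y\geq 0$. Since $E<1$, Lemma \ref{tools}(a) gives $\bar d>\mu+\min\{b,\mu y\}$. If $y\geq 1$, then $\bar d>2\mu$ or $\bar b+\bar d>1$. If $y=0$, then also $\bar b>\mu$ by Lemma \ref{tools}(b). Each of these contradicts $E<2\mu$.
\end{proof}

It remains to return to finite groups. Let $\Pi$ consist either of a single prime or of all primes, and call a positive integer a \emph{$\Pi$-number} if its prime factors lie in $\Pi$. Let $A=\prod_{p\in\Pi}\Z_p$, where $\Z_p$ is the ring of $p$-adic integers, and let $B=A\cap\mathbb Q$. Thus $B$ is $\Z_{(p)}$ or $\Z$.

Given $x_1,\ldots,x_\ell\in A^r$ and $I\subseteq[1,\ell]$, let $\Gamma_I$ be the $B$-module of those vectors in $B^I$ having the form $(\chi(x_i))_{i\in I}$ for some $A$-linear $\chi:A^r\to A$. Define \emph{faces} recursively: $[1,\ell]$ is a face, and if $I$ is a face and $\gamma\in\Gamma_I$ has nonnegative entries, then $\{i\in I:\gamma_i=0\}$ is a face. A \emph{model} is a tuple $v_1,\ldots,v_\ell\in B^r$ such that, for every face $I$, each element of $\Gamma_I$ has the form $(\psi(v_i))_{i\in I}$ for some $B$-linear $\psi:B^r\to B$.

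\begin{lemma}\label{model}
If $r\leq 3$, then every tuple in $A^r$ has a model.
\end{lemma}

\begin{proof}
We use two observations. First, functionals giving a basis of $\Gamma_I$ are linearly independent modulo each $p\in\Pi$, since otherwise some primitive element of $\Gamma_I$ would be divisible by $p$ in $\Gamma_I$. So they are part of a coordinate system on $A^r$. Second, if $x_i\in B^r$ for all $i\in I$, then $\Gamma_I$ is spanned over $B$ by the coordinates, since a linear system over $B$ that is solvable in $A$ is solvable in $B$.

We induct on $r$. Let $q$ be the rank of $\Gamma_{[1,\ell]}$. By the first observation, we may write $x_i=(y_i,z_i)\in B^q\times A^{r-q}$, where the coordinates of the $y_i$ give a basis of $\Gamma_{[1,\ell]}$. If $q=r$, take $v_i=x_i$. If $q=0$, take $v_i=0$. Let $I_0=\{i:y_i=0\}$. If $q=1$, then every proper face is a face of the tuple $(z_i)_{i\in I_0}$. So we take $v_i=(y_i,w_i)$, where $(w_i)_{i\in I_0}$ is a model of that tuple and $w_i=0$ for $i\notin I_0$.

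There remains the case $q=2$ and $r=3$. Let $\gamma^0$ generate $\Gamma_{I_0}$, with $\gamma^0=0$ allowed. At most two supporting lines $L$ of the cone generated by the $y_i$ contain a nonzero $y_i$. Every proper face is a face of $I_0$ or of one of the sets $I_L=\{i:y_i\in L\}$, and two such sets meet in $I_0$. For $i\in I_L$, write $y_i=h_ie$, where $e$ generates $L\cap B^2$. It suffices to extend $\gamma^0$ to a vector $w\in B^{I_L}$ such that $(h_i,w_i)_{i\in I_L}$ is a model of $(h_i,z_i)_{i\in I_L}$, for then we can take $v_i=(y_i,w_i)$, with $w_i=0$ for the remaining indices.

If $\Gamma_{I_L}$ has rank two, then in suitable coordinates the points $(h_i,z_i)$ lie in $B^2$ and span $\mathbb Q^2$. The functional $h$ then has coprime coefficients in $B$, so it extends to a coordinate system $(h,w)$ of $B^2$. By the second observation, this is a model, and the restriction of $w$ to $I_0$ generates $\Gamma_{I_0}$. After multiplying $w$ by a unit, that restriction is $\gamma^0$.

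Otherwise, $\Gamma_{I_L}$ is generated by a rational multiple $\gamma$ of $h$, and the proper faces of $I_L$ are faces of $I_0$. If $\gamma^0=0$, take $w=\gamma$. If $\gamma^0\neq 0$, write $\gamma_i=\alpha h_i+\beta z_i$ with $\alpha,\beta\in A$. Some $z_i$ with $i\in I_0$ is not a zero divisor, and $\gamma_i=0$, so $\beta=0$ and $\alpha\in B$. Thus $h$ generates $\Gamma_{I_L}$, and any extension $w$ of $\gamma^0$ will do.
\end{proof}

\begin{lemma}\label{transfer}
Let $\varepsilon>0$, and suppose one of the following holds.
\begin{itemize}
\item[(a)] $\Pi$ is the set of all primes, $1\leq\kappa\leq\frac32$ and $W>12-5\kappa$.
\item[(b)] $\Pi$ consists of a single prime, $\frac32\leq\kappa<2$ and $W>6-\kappa$.
\end{itemize}
Then there are arbitrarily large $\Pi$-numbers $n$ with $\s_{\leq(\kappa+\varepsilon)n}(C_n^3)\leq(W+\varepsilon)n$.
\end{lemma}

\begin{proof}
With $c_0$ as in Theorem \ref{AD}, choose a $\Pi$-number $M$, and then an integer $\ell$, so large that
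\begin{equation}\label{choice}
W(1+c_0/M)(1+M^3/\ell)<W+\varepsilon.
\end{equation}

\textbf{Claim C:} There is a $\Pi$-number $j$ such that, for all $x_1,\ldots,x_\ell\in A^3$, there are integers $k_i$ with
$$0\leq k_i\leq\frac{Wj}{\ell},\qquad 0<\sum_ik_i\leq(\kappa+\varepsilon)j\qquad\mbox{and}\qquad\sum_ik_ix_i\in jA^3.$$

\begin{proof}[Proof of Claim C]
If $j$ works for one tuple, then it works for all tuples congruent to that one modulo $j$, and so does any multiple of $j$. By compactness of $A^{3\ell}$, it is enough to treat a single tuple.

Let $v_1,\ldots,v_\ell$ be a model, scaled by a unit of $B$ so as to lie in $\Z^3$. There is a positive integer $u$, invertible in $B$, such that for every face $I$ and every $\gamma\in\Gamma_I\cap\Z^I$, the vector $u\gamma$ is given by an integer functional evaluated at the $v_i$. In case (a), we have $u=1$.

Give each $v_i$ the weight $W'/\ell$, where $W'<W$ still satisfies the hypothesis. There is a solution $t$ of length at most $\kappa$. In case (a), this is Lemma \ref{continuous}. In case (b), take a large prime $P\nmid u$, apply Theorem \ref{main1} with $k=\lfloor\kappa P\rfloor$ to the sequence with $\lfloor W'P/\ell\rfloor$ copies of each $v_i$ modulo $P$, and divide the multiplicities in the resulting zero-sum subsequence by $P$. Let $I$ be a minimal face containing the support of $t$. In both cases,
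\begin{equation}\label{annihilate}
\sum_{i\in I}\gamma_it_i\in\Z\quad\mbox{for all }\gamma\in\Gamma_I\cap\Z^I.
\end{equation}
By minimality of $I$, no nonzero nonnegative vector in $\Gamma_I$, and hence none in its real span, vanishes on the support of $t$. By Farkas' Lemma, some vector in $\R^I$ orthogonal to $\Gamma_I$ is positive outside that support. Adding a small multiple of it to $t$, we keep \eqref{annihilate} and obtain $0<t_i<W/\ell$ for all $i\in I$, with $\sum_it_i<\kappa+\varepsilon$.

Let $T\leq\R/\Z$ consist of the elements whose order is a $\Pi$-number. This group is divisible, and its endomorphism ring is $A$. Let $\Lambda$ be the kernel of the map $T^I\to T^3$ given by $\tau\mapsto\sum_{i\in I}\tau_ix_i$. An integer vector annihilates $\Lambda$ exactly when the corresponding homomorphism $T^I\to T$ factors through this map, that is, when the vector lies in $\Gamma_I$. By duality for the torus $(\R/\Z)^I$, condition \eqref{annihilate} says that $t$ lies in the closure of $\Lambda$. A point of $\Lambda$ close enough to $t$ lifts to a vector $(k_i/j)_{i\in I}$ with the required properties, where $k_i=0$ for $i\notin I$.
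\end{proof}

Let $n=jMn'$ with $n'$ a large $\Pi$-number, let $G=C_n^3$, and let $S$ be a sequence over $G$ with $|S|\geq\lfloor(W+\varepsilon)n\rfloor$. Let $L=\lfloor Wj/\ell\rfloor$ and $h=(M+c_0)n'$. Split all but at most $Lj^3$ terms of $S$ into packets, each consisting of $L$ terms from a single coset of $jG$. By \eqref{choice}, there are at least $(\ell+M^3)h$ packets once $n'$ is large.

By Claim C, any $\ell$ packets contain a nonempty subsequence of length at most $(\kappa+\varepsilon)j$ with sum in $jG$. Fix one such subsequence for each set of $\ell$ packets, and color the set by the class of its sum in $jG/jMG$. There are $M^3$ colors, so Theorem \ref{AFL} gives $h$ disjoint subsequences $S_1,\ldots,S_h$ of this kind and an element $y\in jG$ with
$$\sigma(S_i)-y\in jMG\cong C_{n'}^3\quad\mbox{for all }i\in[1,h].$$
Applying Theorem \ref{AD} a total of $M$ times, we find $Mn'$ indices $i$ for which the elements $\sigma(S_i)-y$ have sum zero. Since $Mn'y=0$, the corresponding $S_i$ together form a nonempty zero-sum subsequence of $S$, and its length is at most $Mn'(\kappa+\varepsilon)j=(\kappa+\varepsilon)n$.
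\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{lower} gives the lower bounds for all $n$, so only the upper bounds in Items 1 and 2 need proof. By \eqref{scale}, a bound $\s_{\leq\kappa N}(C_N^3)\leq WN$ with $N\geq c_0/\varepsilon$ implies $\s_{\leq\kappa n}(C_n^3)\leq(W+\varepsilon)n$ for every multiple $n$ of $N$.

For $1<\kappa\leq\frac32$, Item 2 now follows from Lemma \ref{transfer}(a), applied with $\kappa-\varepsilon$ in place of $\kappa$ and with $\varepsilon$ arbitrarily small. For $\kappa=1$, it follows from the bound $\eta(C_N^3)\leq 7N-6$ for $N$ a power of two \cite{Harborth}.

For Item 1, let $0<\varepsilon<\kappa-\frac32$. By Theorem \ref{main1}, there is a $p_0$ such that
\begin{equation}\label{final}
\s_{\leq\kappa n}(C_n^3)\leq(6-\kappa+4\varepsilon)n
\end{equation}
whenever $n$ has a prime factor greater than $p_0$. For each prime $p\leq p_0$, Lemma \ref{transfer}(b), applied with $\Pi=\{p\}$, with $\kappa-\varepsilon$ in place of $\kappa$ and with $W=6-\kappa+2\varepsilon$, gives a power $N_p$ of $p$ such that \eqref{final} holds for all multiples of $N_p$. Only finitely many $n$ are divisible neither by a prime greater than $p_0$ nor by one of the $N_p$. Hence \eqref{final} holds for all large $n$.
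\end{proof}

\end{document}
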